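# Optimal exact matrix completion with corrupted columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact recovery of a $\mu$-incoherent $m\times n$ matrix of rank $r$ from a random fraction $p$ of its coefficients, when some columns are arbitrarily corrupted. We work at the optimal sampling rate $p\gtrsim\mu r\log(m+n)/\min(m,n)$. When all columns are sampled at random in one orthonormal basis, the convex program of Zhang, Lin and Zhang tolerates a fraction $c/(\mu r)$ of corrupted columns. This fraction is optimal and does not depend on $p$. When the adversary also chooses which entries of its columns are revealed, a polynomial-time algorithm tolerates the optimal fraction $cp/(\mu r)$. This closes the gap of $\sqrt{\mu r}\log^3n$ left by Chen, Xu, Caramanis and Sanghavi. We also treat column-dependent bases and the high-rank regime.

## 1. The problem and previous results

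Let $L_0=U\Sigma V^\top\in\mathbb R^{m\times n}$ be a fixed matrix of rank $r$, written in its compact SVD. We write $Z_j$ for the $j$th column of a matrix $Z$, and $v_j\in\mathbb R^r$ for the $j$th row of $V$.

For each $j$, fix an orthonormal basis $g_{1j},\dots,g_{mj}$ of $\mathbb R^m$, and put $\omega_{ij}=g_{ij}e_j^\top$. These are the "general bases" of [1]. Each index $(i,j)$ belongs to the mask $\Omega$ independently with probability $p$. Let $\delta_{ij}$ be its indicator, and let $P_j=\sum_i\delta_{ij}g_{ij}g_{ij}^\top$. We assume
$$\|U^\top g_{ij}\|^2\le\alpha:=\mu r/m,\qquad \|v_j\|^2\le\beta:=\mu r/n.\tag{1}$$
There are two cases.

- In the **common-basis case**, $g_{ij}$ does not depend on $j$. Examples are the standard and real Fourier bases. After a rotation, $g_{ij}=e_i$. We assume only (1).
- In the **general case** we also assume, as in [1], that $\langle UV^\top,\omega_{ij}\rangle^2\le\alpha/n=\mu r/(mn)$.

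An unknown set $I$ of columns is corrupted. For each $j$ we observe a projection $P_j'$ and the vector $P_j'M_j$. For $j\notin I$, we have $M_j=(L_0)_j$ and $P_j'=P_j$. For $j\in I$, the vector $M_j$ is arbitrary. With **random masks** (the model of [1]), $P_j'=P_j$ also for $j\in I$. With **adversarial masks** (the model of [2]), the adversary chooses which coefficients of these columns are revealed.

The program of [1] is
$$\min_{L,S}\ \|L\|_*+\lambda\sum_j\|S_j\|\quad\text{subject to}\quad P_j'(L_j+S_j)=P_j'M_j\ \text{ for all }j.\tag{2}$$
At an optimum $S_j=P_j'(M_j-L_j)$, so (2) minimizes
$$f(L)=\|L\|_*+\lambda\sum_j\|P_j'(M_j-L_j)\|.$$

Call (2) **exact** if every minimizer has $\operatorname{range}L=\operatorname{range}U$ and $L_j=(L_0)_j$ for all $j\notin I$. Then $S_j=0$ for $j\notin I$. Moreover $S_j\ne0$ for every *identifiable* corrupted column, meaning one with $P_j'M_j\notin\operatorname{range}(P_j'U)$.

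**Previous results.** We state them for $m=n$, with $\gamma=|I|/n$.

- Zhang, Lin and Zhang [1, Theorem 1] require constant $p$, rank $r\lesssim n/(\mu\log^3n)$, and a random set $I$ with $\gamma\lesssim1/(\mu\log^3n)$. They also impose incoherence and an "ambiguity" condition on matrices built from the unknown minimizer.
- The best guarantee I know for general rank and arbitrary corruptions is due to Chen, Xu, Caramanis and Sanghavi [2]. It covers the standard basis with adversarial masks, and requires
$$p\gtrsim\frac{\mu r\log^2n}{n},\qquad\gamma\lesssim\frac{p}{(\mu r)^{3/2}\log^3n}.$$
 The corrupted data must be independent of the mask on the other columns. Their Theorem 2 shows that $p\gtrsim\mu r\log n/n$ and $\gamma\lesssim p/(\mu r)$ are necessary in that model.
- For $p=1$, Xu, Caramanis and Sanghavi [3] obtain $\gamma\lesssim1/(\mu r)$.
- For $\gamma=0$ and the standard basis, Hariri [4] and Yan et al. [5] recently reached $p\gtrsim\mu r\log n/n$.

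Related work gives error bounds under noise [6] and treats rank one [7].

## 2. New results

Put $N=m+n$, $\ell=\log N$ and $\lambda_0=\sqrt{\beta/p}=\sqrt{\mu r/(pn)}$. Throughout we assume
$$p\ge C_0\max(\alpha,\beta)\,\ell=C_0\frac{\mu r\log N}{\min(m,n)}.\tag{3}$$
The constants $C_0,C_*,c_*,c$ are positive and absolute, and $c$ may differ between statements.

Define the **load** $\Delta$ of a corruption as follows. In the general case, $\Delta=|I|$. In the common-basis case,
$$\Delta=\max\Big\{p|I|,\ \Big\|\sum_{j\in I}P_j\Big\|,\ \Big\|\sum_{j\in I}P_j'\Big\|\Big\}\le|I|.$$
Each of the two norms is the largest number of entries that the corresponding mask places in a single row, within the columns $I$.

**Theorem 1.** With probability at least $1-N^{-15}$, the mask $\Omega$ has the following property. For every set $I$, all corrupted values, and all masks satisfying $\|P_j'U\|^2\le2p$ for $j\in I$, program (2) is exact whenever
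$$\lambda\ge C_*\lambda_0\qquad\text{and}\qquad\lambda^2\Delta\le c_*.$$
On the same event, $\|P_jU\|^2\le2p$ for every $j$, so random masks are covered.

**Corollary 2 (random masks).** Let $\lambda=C_*\lambda_0$. The corrupted values may depend on $L_0$ and $\Omega$. With probability at least $1-N^{-10}$, program (2) is exact in each of the following situations.

- (a) The basis is common, $I$ is independent of $\Omega$, and $|I|\le cn/(\mu r)$.
- (b) Either case holds, $I$ may depend on $\Omega$, and $|I|\le cpn/(\mu r)$.

For example, when $m=n$ and $\mu r=O(1)$, part (a) tolerates a constant fraction of corrupted columns with $O(\log n)$ observations per column. This does not contradict the lower bound of [2], which uses adversarial masks.

**Theorem 3 (adversarial masks).** In the common-basis case, assume (3) with $4C_0$ in place of $C_0$. An adversary who sees $L_0$ and $\Omega$ chooses at most $cpn/(\mu r)$ columns and replaces their values and masks arbitrarily. There is a randomized algorithm that, given $p,\mu,r$, solves at most $N^2$ instances of (2). With probability at least $1-N^{-10}$, it recovers $\operatorname{range}U$ and every uncorrupted column, and flags exactly the identifiable corrupted columns.

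As in [1, 2], convex programs are regarded as exactly solvable. For $m=n$ and a common basis, the comparison is:

| | sampling rate $p$ | corrupted fraction $\gamma$ |
|---|---|---|
| Best previous bound [2], either mask model | $\mu r\log^2n/n$ | $p/((\mu r)^{3/2}\log^3n)$ |
| Corollary 2(a), random masks | $\mu r\log n/n$ | $1/(\mu r)$ |
| Theorem 3, adversarial masks | $\mu r\log n/n$ | $p/(\mu r)$ |

The last two rows are optimal up to constants (Section 8).

To tolerate more corrupted columns, one must restrict their values, as [1] does. An **oracle solution** $\bar L$ minimizes $f$ subject to $\operatorname{range}L\subseteq\operatorname{range}U$ and $L_j=(L_0)_j$ for $j\notin I$. Let $\mathcal B$ be the matrix of normalized residuals $P_j'(M_j-\bar L_j)$, $j\in I$. The ambiguity condition of [1], evaluated at $\bar L$, is $\|\mathcal B\|\le\mu'$.

**Theorem 4 (high rank).** Suppose $L_0$ vanishes on $I$. Suppose that $I$ and the corrupted data are fixed, that all corrupted columns are identifiable, and that $\|\mathcal B\|\le\mu'$. Let
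$$C_*\lambda_0\le\lambda\le c\,(p/\ell)^{1/4}/\mu'.$$
In the common-basis case, (2) is exact with probability at least $1-N^{-10}$. In the general case the same holds if the matrix $X_*$ of (11) satisfies $\langle X_*V^\top,\omega_{ij}\rangle^2\le4\mu r/(mn)$ for all $i,j$.

Corruptions independent of the mask outside $I$ are covered by conditioning. For $m=n$ large and $p,\mu'$ constant, the choice $\lambda=1/\sqrt{\log n}$ of [1] is admissible. The rank may then be $cn/(\mu\log n)$ instead of $cn/(\mu\log^3n)$, and no separate bound on $|I|$ is needed.

For column-dependent bases, the hypothesis on $X_*$ is not among those of [1], so Theorem 4 does not formally contain that case of [1]. Section 8 shows that the hypothesis cannot be dropped from Theorem 4.

**Method.** Lemma 6 adapts the certificate of [5] to obtain a sharp bound on its columns. The main new step is Lemmas 7 and 8. They balance the observed entries so that the effect of every admissible corruption can be cancelled on a single event.

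## 3. Preliminaries

The proofs use only that $\alpha,\beta$ are upper bounds as in (1), that $p\ge C_0\max(\alpha,\beta)\log N$, and that $N\ge m+n$. Section 7 uses this freedom. Necessarily $1/m\le\alpha\le p$, $1/n\le\beta\le p$, and $N$ is large. The constants $C,C_1,C_2$ are at least 1 and do not depend on $C_0$, which is chosen large in terms of them.

Write $P_U=UU^\top$, $P_U^\perp=\mathrm{Id}-P_U$ and $\|Y\|_{2,\infty}=\max_j\|Y_j\|$. Let $T=\{UB^\top+XV^\top\}$, with orthogonal projection $\mathcal P_TZ=P_UZ+P_U^\perp ZP_V$. For $e=(i,j)$, put $Z_e=\langle Z,\omega_e\rangle$, and define
$$\mathcal P_\Omega Z=\sum_e\delta_eZ_e\omega_e,\qquad\mathcal R=p^{-1}\mathcal P_\Omega.$$
Call $Y$ *sampled* if $Y=\mathcal P_\Omega Y$. With $a=\alpha+\beta$, we have $\|\mathcal P_T\omega_e\|_F^2\le a$.

We use three standard inequalities for a sum $X=\sum_kX_k$ of independent terms.

**Chernoff [8].** Let the $X_k$ be positive semidefinite $d\times d$ matrices of norm at most $b$. If $\mathbb EX=\rho\,\mathrm{Id}$ and $0<\varepsilon\le1$, then $\mathbb P(\|X-\rho\,\mathrm{Id}\|>\varepsilon\rho)\le2de^{-\varepsilon^2\rho/(3b)}$. In general, $\mathbb P(\|X\|\ge u)\le de^{-u/b}$ for $u\ge e^2\|\mathbb EX\|$.

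**Bernstein [8], integrated.** Let the $X_k$ be centered $m\times n$ matrices of norm at most $b$, with $\|\mathbb EXX^\top\|,\|\mathbb EX^\top X\|\le\sigma^2$. Then $(\mathbb E\|X\|^t)^{1/t}\le C(\sigma\sqrt\ell+b\ell)$ for $2\le t\le44\ell$.

**Rosenthal [9, Theorem 4.1].** For centered Hilbert-space-valued terms and $t\ge2$,
$$\mathbb E\|X\|^t\le C^t\Big[\Big(t\sum_k\mathbb E\|X_k\|^2\Big)^{t/2}+t^t\sum_k\mathbb E\|X_k\|^t\Big].$$

Fix $\varepsilon=1/100$. Chernoff's inequality with $b\le a$ and a union bound give the following.

**Lemma 5.** With probability at least $1-N^{-20}$,
$$\|\mathcal P_T\mathcal R\mathcal P_T-\mathcal P_T\|\le\varepsilon,\qquad\|U^\top P_jU-p\,\mathrm{Id}\|\le\varepsilon p\quad\text{for all }j.$$
In the common-basis case, also $\|\sum_j\delta_{ij}v_jv_j^\top-p\,\mathrm{Id}\|\le\varepsilon p$ for all $i$.

On this event, $\|\mathcal P_TY\|_F\le\sqrt{2p}\,\|Y\|_F$ for every sampled $Y$. Also, for $Z\in T$, let $W\in T$ solve $\mathcal P_T\mathcal RW=Z$, and put $Y=\mathcal RW$. Since $\|Y\|_F^2=p^{-1}\langle W,Z\rangle$, this *least-squares solution* satisfies
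$$\mathcal P_TY=Z,\qquad\|W\|_F\le2\|Z\|_F,\qquad\|Y\|_F\le\sqrt{2/p}\,\|Z\|_F.\tag{4}$$

## 4. A certificate with short columns

Put $\tau^2=\alpha\beta$ in the common-basis case and $\tau^2=\alpha/n\le\alpha\beta$ in the general case. We use the following families of orthogonal projections $\Pi_x$ on matrices, each with a scale $\tau_x$:

- onto one coefficient, with $\tau_x=\tau$;
- onto one column, with $\tau_x=\sqrt\beta$;
- in the common-basis case only, onto one row, with $\tau_x=\sqrt\alpha$.

Define $\|Z\|_\sharp=\max_x\|\Pi_xZ\|_F/\tau_x$. Then $\|UV^\top\|_\sharp\le1$.

**Lemma 6.** Fix $Z\in T$ with $\|Z\|_\sharp\le1$. With probability at least $1-N^{-19}$, there is a sampled $Y$ with
$$\mathcal P_TY=Z,\qquad\|Y-Z\|\le1/8,\qquad\|Y\|_{2,\infty}\le C_1\lambda_0.$$

The proof averages Gross's golfing scheme [10] over splittings into $k$ batches, and uses moments of order $\ell/k$ of a row, column and entry potential. These ideas come from [5]. The Bernoulli form below avoids repeated samples within a batch, which is what gives the column bound without a logarithmic loss.

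*Proof.* Let $\theta^2=2/C_0$, so that $a\ell/p\le\theta^2$. Let $k_*=\lceil10\ell\rceil$. For $1\le k\le k_*$, define $q$ by $(1-q)^k=1-p$, and put $t=4k_*/k$. Then
$$q\ge p/k,\qquad4\le t\le44\ell,\qquad ta/q\le44\theta^2\le1.$$

**Step 1: construction.** Realize $\Omega$ as the union of $k$ independent Bernoulli$(q)$ masks, with indicators $\delta^{(l)}_e$ and operators $\mathcal R_l=q^{-1}\mathcal P_{\Omega_l}$. Set
$$Z^{(0)}=Z,\qquad Z^{(l)}=\mathcal P_T(\mathrm{Id}-\mathcal R_l)Z^{(l-1)},\qquad Y^{(k)}=\mathbb E[\mathcal R_kZ^{(k-1)}\mid\Omega].$$
The matrix $Y^{(k)}$ is sampled.

We claim that $W^{(l)}=\mathbb E[Z^{(l)}\mid\Omega]$ is the same for every $k\ge l$. The matrix $Z^{(l)}$ is a multilinear polynomial in the variables $\delta_e^{(l')}/q$, with coefficients that do not depend on $k$. Given $\Omega$, different indices $e$ are independent. For one index $e$, any nonempty product of these variables has mean one and vanishes unless $\delta_e=1$. Its conditional expectation is therefore $\delta_e/p$, which proves the claim.

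Consequently $\mathcal P_TY^{(k)}=W^{(k-1)}-W^{(k)}$, and
$$\mathcal P_T\sum_{k\le k_*}Y^{(k)}=Z-W^{(k_*)}.\tag{5}$$

**Step 2: one batch contracts.** Let $\Phi(H)=\sum_x\tau_x^{2-t}\|\Pi_xH\|_F^t$ and $c_{xe}=\|\Pi_x\mathcal P_T\omega_e\|_F$.

If $x$ is column $j$ and $e$ lies in column $j'$, then
$$c_{xe}^2\le\alpha\mathbf 1_{j=j'}+\langle v_j,v_{j'}\rangle^2.$$
The transposed bound holds for rows. If $x$ is a coefficient, then $c_{xe}^2=\langle\mathcal P_T\omega_e,\omega_x\rangle^2$.

In each family, the kernel on the right is symmetric and nonnegative, with row sums at most $a$. It therefore has norm at most $a$ on the sequence space with exponent $t/2$. This gives
$$\sum_x\tau_x^{2-t}\Big(\sum_eH_e^2c_{xe}^2\Big)^{t/2}\le a^{t/2}\Phi(H).$$
The same formulas give $c_{xe}\le a\tau_x/\tau$. For columns, for instance, $(\alpha+\beta^2)\alpha\beta\le a^2\beta$. Also $\sum_xc_{xe}^2\le3a$. Hence
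$$\sum_x\tau_x^{2-t}\sum_e|H_e|^tc_{xe}^t\le3a^{t-1}\tau^{2-t}\sum_e|H_e|^t\le3a^{t-1}\Phi(H).$$

The variables $\xi_e=1-\delta_e^{(l)}/q$ are centered, with $\mathbb E\xi_e^2\le1/q$ and $\mathbb E|\xi_e|^t\le q^{1-t}$. Apply Rosenthal's inequality to each sum $\sum_e\xi_eH_e\Pi_x\mathcal P_T\omega_e$. For fixed $H$ we obtain
$$\mathbb E\,\Phi\big(\mathcal P_T(\mathrm{Id}-\mathcal R_l)H\big)\le C^t\big[(ta/q)^{t/2}+3t(ta/q)^{t-1}\big]\Phi(H)\le(C\theta)^t\Phi(H).$$
Since $N^{-2}\|H\|_\sharp^t\le\Phi(H)\le N^2\|H\|_\sharp^t$, iteration gives
$$\mathbb E\|Z^{(l)}\|_\sharp^t\le N^4(C\theta)^{tl}.\tag{6}$$

**Step 3: the last batch.** Fix $H$ with $\|H\|_\sharp\le1$. In both cases,
$$\sum_eH_e^2\omega_e\omega_e^\top\preceq\alpha\,\mathrm{Id},\qquad\sum_eH_e^2\omega_e^\top\omega_e\preceq\beta\,\mathrm{Id},\qquad|H_e|\le a.$$
By Bernstein's inequality, the $L^t$ norm of $\|(\mathcal R_k-\mathrm{Id})H\|$ is at most $C(\sqrt{a\ell/q}+a\ell/q)\le Ck\theta$.

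Next, $q^2\|(\mathcal R_kH)_j\|^2=\sum_i\delta^{(k)}_{ij}H_{(i,j)}^2$ has mean at most $q\beta$, and its terms are at most $\alpha\beta$. By the scalar Chernoff bound and a union bound over $j$, the $L^t$ norm of $\|\mathcal R_kH\|_{2,\infty}$ is at most
$$Cq^{-1}\sqrt{q\beta+\ell\alpha\beta}\le Ck\lambda_0.$$

**Step 4: summation.** Apply Step 3 conditionally on $Z^{(k-1)}\in T$, and use (6) and Jensen's inequality. Then apply Markov's inequality with the factor $e^k$, noting that $e^{kt}\ge N^{40}$. Each of the following bounds fails with probability at most $N^{-36}$:
$$\|\mathcal P_{T^\perp}Y^{(k)}\|\le Ck\theta\,e^k(C\theta)^{k-1},\qquad\|Y^{(k)}\|_{2,\infty}\le Ck\lambda_0\,e^k(C\theta)^{k-1},$$
$$\|W^{(k_*)}\|_\sharp\le(eC\theta)^{k_*}\le N^{-10}.$$
For small $\theta$, the first two bounds sum over $k$ to at most $C\theta$ and $C\lambda_0$.

Finally, add to $\sum_kY^{(k)}$ the least-squares solution for $W^{(k_*)}$. By (4), its Frobenius norm is at most $\sqrt{2n\beta/p}\,N^{-10}\le\lambda_0\le\theta$. By (5), the resulting $Y$ has $\mathcal P_TY=Z$. Hence $\|Y-Z\|=\|\mathcal P_{T^\perp}Y\|\le C\theta\le1/8$. ∎

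## 5. A uniform correction lemma

A corruption can concentrate its effect on about $1/p$ rows. The next lemma shows that any such rows can discard a spectrally small part of their observations so that no column is used too often. Put $h=6000$.

**Lemma 7 (balancing).** In the common-basis case, the following holds with probability at least $1-N^{-17}$. For every $\pi\in[0,1]^m$ with $\sum_i\pi_i\le1/p$, there are weights $0\le w_{ij}\le\delta_{ij}$ such that
$$\sum_i\pi_iw_{ij}\le2h\ \text{ for all }j,\qquad\Big\|\sum_j(\delta_{ij}-w_{ij})v_jv_j^\top\Big\|\le\varepsilon p\ \text{ for all }i.\tag{7}$$

*Proof.* Fix a nonempty set $D$ of at most $\lceil1/p\rceil\le2/p$ rows. For $i\in D$, let $J_i^-$ be the set of columns observed in at least $h$ rows of $D$ preceding $i$. Call $i$ *left-bad* if both of the following hold:

- every preceding row $i'\in D$ satisfies $\sum_j\delta_{i'j}v_jv_j^\top\preceq2p\,\mathrm{Id}$;
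- $\|\sum_{j\in J_i^-}\delta_{ij}v_jv_j^\top\|>\varepsilon p/2$.

Define $J_i^+$ and *right-bad* in the same way, using the rows following $i$.

Condition on the rows preceding $i$. If the first condition holds, then
$$\sum_{j\in J_i^-}v_jv_j^\top\preceq\frac1h\sum_{i'\in D,\ i'<i}\ \sum_j\delta_{i'j}v_jv_j^\top\preceq\frac4h\,\mathrm{Id}.$$
Since $\varepsilon/2\ge4e^2/h$, Chernoff's inequality shows that $i$ is left-bad with conditional probability at most $re^{-\varepsilon p/(2\beta)}\le N^{-40}$.

Reveal the rows in order. The probability that at least half of $D$ is left-bad is at most $2^{|D|}N^{-20|D|}$. The same holds for right-bad rows. Summing over all $D$ gives a failure probability of at most $N^{-18}$. Outside this event, every $D$ contains a row that is neither left-bad nor right-bad. Assume also the event of Lemma 5, so that the first condition always holds.

Given $D$, choose such a row $i$ and set
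$$w^D_{ij}=\delta_{ij}\mathbf 1\{j\notin J_i^-\cup J_i^+\}.$$
This row satisfies the second bound in (7). Remove $i$ and repeat with the remaining set. When a column first receives a nonzero weight, it is observed in fewer than $2h$ rows of the current set. All its later nonzero weights come from those rows. Hence $\sum_{i\in D}w_{ij}^D\le2h$.

A general $\pi$ is a convex combination of indicators of sets of size at most $\lceil1/p\rceil$. Thus $\pi_i=\mathbb P(i\in D)$ for some random set $D$ of that size or less. Take $w_{ij}=\mathbb E[w_{ij}^D\mid i\in D]$, or $w_{ij}=\delta_{ij}$ if $\pi_i=0$. Both bounds follow by averaging. ∎

For a matrix $X$ with rows $x_i\in\mathbb R^r$, define the norm
$$\nu(X)=\begin{cases}\max\{\|X\|_F,\ p^{-1/2}\max_i\|x_i\|\}&\text{in the common-basis case},\\ p^{-1/2}\|X\|_F&\text{in the general case.}\end{cases}$$
Since $\alpha\le p$, we have $\nu(P_U^\perp X)\le2\nu(X)$. Also $\nu(XA)\le\nu(X)\|A\|$.

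**Lemma 8.** With probability at least $1-N^{-16}$, for every $X\in\mathbb R^{m\times r}$ there is a sampled $Y$ with
$$\mathcal P_TY=XV^\top,\qquad\|Y\|\le C_2\,\nu(X),\qquad\|Y\|_{2,\infty}\le C_2\lambda_0\,\nu(X).$$

*Proof in the general case.* Take $W$ and $Y$ from (4) with $Z=XV^\top$. Only the column bound remains to be shown.

Since $W\in T$, we have $\|P_U^\perp W_j\|=\|P_U^\perp WVv_j\|\le2\sqrt\beta\,\|X\|_F$. So the component of $Y_j=p^{-1}P_jW_j$ orthogonal to $\operatorname{range}(P_jU)$ has norm at most $2\sqrt\beta\,\|X\|_F/p$. The other component is $P_jU(U^\top P_jU)^{-1}U^\top Y_j$, where $U^\top Y_j=U^\top Xv_j$. Its norm is at most $\sqrt{2\beta/p}\,\|X\|_F$. The total is at most $4\lambda_0\nu(X)$.

*Proof in the common-basis case.* Assume the events of Lemma 5, Lemma 7, and Lemma 7 for the transposed matrix. By scaling, let $\nu(X)=1$.

Take the weights (7) for $\pi_i=\|x_i\|^2/p$, and set
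$$\Gamma_i=\sum_jw_{ij}v_jv_j^\top,\qquad Y_{ij}=w_{ij}\,v_j^\top\Gamma_i^{-1}x_i.$$
The eigenvalues of $\Gamma_i$ lie in $[(1-2\varepsilon)p,(1+\varepsilon)p]$. The matrix $Y$ is sampled and satisfies $YV=X$. Its rows and columns obey
$$\sum_jY_{ij}^2\le\frac{2\|x_i\|^2}{p},\qquad\|Y_j\|^2\le\frac{4\beta}p\sum_i\pi_iw_{ij}\le8h\lambda_0^2.\tag{8}$$
By Cauchy–Schwarz, for every $y\in\mathbb R^n$,
$$\|Yy\|^2\le\sum_i(x_i^\top\Gamma_i^{-1}x_i)\sum_jw_{ij}y_j^2\le4h\|y\|^2.$$

We have $\mathcal P_TY=XV^\top+UB^\top$, where $B$ has rows $b_j=U^\top Y_j-U^\top Xv_j$. By (8) and Lemma 5,
$$\|b_j\|\le(4\sqrt h+1)\sqrt\beta\le\sqrt p/2.\tag{9}$$
To bound $\|B\|_F$, note that the $(i,j)$ entry of $Y-\mathcal R(XV^\top)$ is
$$w_{ij}v_j^\top(\Gamma_i^{-1}-p^{-1}\mathrm{Id})x_i-p^{-1}(\delta_{ij}-w_{ij})v_j^\top x_i.$$
So its $i$th row has norm at most $(3\sqrt2\,\varepsilon+\sqrt\varepsilon)\|x_i\|/\sqrt p\le0.15\|x_i\|/\sqrt p$. Lemma 5 now gives
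$$\|B\|_F=\|\mathcal P_TY-XV^\top\|_F\le\varepsilon+0.15\sqrt2\le1/2.$$
Together with (9), this shows $\nu(B)\le1/2$.

Apply the transposed construction to $-B$. It gives a sampled $Y'$ with $\|Y'\|\le2\sqrt h$ and
$$\mathcal P_T(Y+Y')=(X-X')V^\top,\qquad\nu(X')\le1/4.$$
The transpose of the first bound in (8), together with (9), gives $\|Y_j'\|\le\sqrt{2/p}\,\|b_j\|\le C\lambda_0$. Repeat with $X'$ in place of $X$, and sum the geometric series. ∎

## 6. Proofs of Theorem 1 and Corollary 2

### The optimality criterion

We use the oracle approach of [3]. Write $V=V_c+V_I$, where $V_I$ keeps the rows in $I$ and is zero elsewhere. Assume that $V_c$ has rank $r$.

An oracle solution $\bar L=UK^\top$ exists by coercivity, and $K$ has rank $r$. Put
$$\Lambda=(K^\top K)^{1/2},\qquad\bar V=K\Lambda^{-1},\qquad A=\Lambda^{-1}\Sigma.$$
Then $U\bar V^\top$ is the polar factor of $\bar L$. For $j\notin I$, the $j$th row of $\bar V$ is $\bar v_j=Av_j$.

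The function $K\mapsto\|K\|_*$ has gradient $\bar V$ at this point. So optimality provides, for each $j\in I$, a subgradient $G_j$ of $y\mapsto\lambda\|P_j'y\|$ at $M_j-\bar L_j$ with $U^\top G_j=\bar v_j$. In particular, $G_j=P_j'G_j$ and $\|G_j\|\le\lambda$. Set $G_j=0$ for $j\notin I$. Using $\bar V^\top\bar V=\mathrm{Id}$, we get
$$\bar V=V_cA^\top+G^\top U,\qquad AV_c^\top V_cA^\top=\mathrm{Id}-U^\top GG^\top U.\tag{10}$$
Define
$$X_*=UA-P_U^\perp GG^\top UA^{-\top}.\tag{11}$$

**Lemma 9.** Suppose a sampled matrix $Y$ vanishes on the columns $I$, and:

1. $U^\top Y=AV_c^\top$ and $P_U^\perp YV=P_U^\perp X_*$;
2. $\|P_U^\perp(Y+G)\|<1$ and $\|Y\|_{2,\infty}<\lambda$;
3. $\mathcal P_\Omega$ is injective on the matrices $UB^\top+XV_c^\top$ that vanish on the columns $I$.

Then (2) is exact.

*Proof.* Let $Q=P_U^\perp(Y+G)$. By condition 1 and (10), we have $Y+G=U\bar V^\top+Q$ and $Q\bar V=0$.

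For any $H$, put $H^\perp=P_U^\perp HP_{\bar V}^\perp$. The subgradient inequalities give
$$\begin{aligned}f(\bar L+H)-f(\bar L)&\ge\langle U\bar V^\top-G,H\rangle+\|H^\perp\|_*+\lambda\sum_{j\notin I}\|P_jH_j\|\\&\ge(1-\|Q\|)\|H^\perp\|_*+(\lambda-\|Y\|_{2,\infty})\sum_{j\notin I}\|P_jH_j\|,\end{aligned}$$
where we used $U\bar V^\top-G=Y-Q$.

Suppose $\bar L+H$ is a minimizer. Then $H=UB^\top+X\bar V^\top$ with $U^\top X=0$, and $P_jH_j=0$ for $j\notin I$. By condition 3, $H$ vanishes outside $I$. Hence $XAV_c^\top=0$, so $X=0$. Thus the minimizer agrees with $L_0$ outside $I$, and its range is $\operatorname{range}U$. ∎

### Proof of Theorem 1

Work on the events of Lemma 5, Lemma 8, and Lemma 6 with $Z=UV^\top$. These do not depend on the corruption, and the rest of the proof is deterministic. Take $C_*=5C_1$, and let $c_*$ be small in terms of $C_1$ and $C_2$. Put
$$\eta=\lambda^2\Delta\le c_*,\qquad\eta'=\lambda^2p|I|\le\eta.$$
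In the general case, $\eta'=p\eta$.

**Step 1: matrices supported on $I$.** Let $E$ be supported on the columns $I$, with $\|E_j\|\le1$. Suppose that $E_j=P_jE_j$ for all $j$, or that $E_j=P_j'E_j$ for all $j$. Let $z_j\in\mathbb R^r$ satisfy $\|z_j\|\le\sqrt p$. Then
$$\|E\|\le\sqrt\Delta,\qquad\nu\Big(\sum_{j\in I}E_jz_j^\top\Big)\le\Delta.\tag{12}$$
The first bound holds because $E_jE_j^\top\preceq P_j$ (respectively $P_j'$). It implies that the sum in (12) has Frobenius norm at most $\sqrt{\Delta p|I|}$. This is at most $\Delta$, and equals $\sqrt p\,\Delta$ in the general case. In the common-basis case, each row of the sum has at most $\Delta$ nonzero terms, each of norm at most $\sqrt p$. This proves (12).

**Step 2: $X_*$ is close to $U$.** We have $\|V_I\|_F^2\le\beta|I|\le\eta'$, so $V_c$ has rank $r$. The mask hypothesis gives $\|U^\top G_j\|\le\lambda\sqrt{2p}$, so $\|U^\top G\|_F^2\le2\eta'$. From (10),
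$$\|A\|,\ \|A^{-1}\|\le\sqrt2,\qquad\|AA^\top-\mathrm{Id}\|_F\le4\eta'.$$

To compare $A$ with the identity without a condition number, we use a Sylvester equation, as in the perturbation theory of polar factors [11]. Since $\Lambda A=\Sigma$ and $\Lambda$ is symmetric, $\Lambda=A^{-\top}\Sigma$. Therefore
$$\Lambda(A-\mathrm{Id})+(A-\mathrm{Id})\Sigma=(A-A^{-\top})\Sigma.$$
Use orthonormal eigenbases of $\Lambda$ on the left and of $\Sigma$ on the right. Each entry of $A-\mathrm{Id}$ is then the corresponding entry of $A-A^{-\top}$ times a number in $(0,1)$. So
$$\|A-\mathrm{Id}\|_F\le\|(AA^\top-\mathrm{Id})A^{-\top}\|_F\le6\eta'.$$
In both cases this gives $\nu(UA-U)\le6\eta$. By (12), $\|G\|\le\sqrt\eta$ and $\nu(GG^\top U)\le\sqrt2\,\eta$. Hence
$$\nu(X_*-U)\le10\eta.$$

**Step 3: the certificate.** Add the matrix of Lemma 6 for $UV^\top$ to the matrix of Lemma 8 for $X_*-U$. This gives a sampled $Y^0$ with
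$$\mathcal P_TY^0=X_*V^\top,\qquad\|P_U^\perp Y^0\|\le\tfrac18+10C_2\eta,\qquad\|Y^0\|_{2,\infty}\le2C_1\lambda_0.$$

This matrix still uses the columns $I$, so we remove them and compensate. Let $Y_I$ denote the part of a matrix $Y$ on those columns. For $k\ge1$, put $X^k=P_U^\perp Y_I^{k-1}V$, and let $Y^k$ be given by Lemma 8 for $X^k$. Since $\|v_j\|\le\lambda_0\sqrt p$, (12) yields
$$\nu(X^k)\le2\Delta\lambda_0\|Y^{k-1}\|_{2,\infty},\qquad\|Y^k\|_{2,\infty}\le2C_2\eta\|Y^{k-1}\|_{2,\infty}\le\tfrac12\|Y^{k-1}\|_{2,\infty}.$$
So $\hat Y=\sum_{k\ge0}Y^k$ converges, with
$$\|\hat Y\|_{2,\infty}\le4C_1\lambda_0<\lambda,\qquad\sum_{k\ge1}\|Y^k\|\le2C_2\eta.$$
Moreover,
$$U^\top\hat Y=AV^\top,\qquad P_U^\perp\hat YV=P_U^\perp X_*+P_U^\perp\hat Y_IV.$$
Thus $Y=\hat Y-\hat Y_I$ satisfies condition 1 of Lemma 9. By (12), $\|\hat Y_I\|\le\sqrt\eta$. Hence
$$\|P_U^\perp(Y+G)\|\le\tfrac18+12C_2\eta+2\sqrt\eta<1,$$
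and condition 2 holds.

**Step 4: injectivity.** Suppose $H=UB^\top+XV_c^\top$ vanishes on the columns $I$, and $\mathcal P_\Omega H=0$. We may assume $U^\top X=0$. Put $H'=UB^\top+XV^\top\in T$. By Lemma 5,
$$\frac p2\|H'\|_F^2\le\|\mathcal P_\Omega H'\|_F^2=\sum_{j\in I}\|P_jXv_j\|^2\le\beta\Delta\|X\|_F^2\le p\eta\|H'\|_F^2.$$
So $H'=0$, and hence $H=0$. Lemma 9 completes the proof. ∎

### Proof of Corollary 2

Part (b) follows from $\Delta\le|I|$. In part (a), Chernoff's inequality gives $\Delta\le e^2p|I|+20\ell$ with probability at least $1-N^{-19}$. Then
$$\lambda^2\Delta\le C_*^2\big(e^2\beta|I|+20/C_0\big)\le c_*,$$
provided $c$ is small and $C_0$ is large. ∎

## 7. Proofs of Theorems 3 and 4

### Proof of Theorem 3

Adversarial masks may violate the condition $\|P_j'U\|^2\le2p$, and we cannot test it without knowing $U$. We first generate candidates for $U$ by random subsampling, as in RANSAC [12]. We then use Theorem 1 to select the right one.

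Let $s=cp/\beta$ and $\rho=2C_0\beta\ell/p\le1/2$. For an $r$-dimensional subspace with orthonormal basis $W$, put
$$\operatorname{Bad}(W)=\{j:\|P_j'W\|^2>2p\}.$$

**Algorithm.**

1. Repeat $N$ times. Select each column independently with probability $\rho$, and solve (2) on the selected columns with $\lambda=1$. Keep the range $W$ of the solution as a candidate if it has dimension $r$ and $|\operatorname{Bad}(W)|\le s$.
2. For each pair of distinct candidates $W,W'$, take the full data and erase all observations in the columns $\operatorname{Bad}(W)\cup\operatorname{Bad}(W')$. Solve (2) with $\lambda=C_*\lambda_0$. A candidate wins this match if it equals the range of the solution.
3. Output the candidate that wins all its matches. Complete each column within this subspace, and flag the columns for which that is impossible.

Work on the events of Theorem 1 and Lemma 5. Then $\operatorname{Bad}(U)\subseteq I$.

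*The true subspace is a candidate.* Let $J$ be the set selected in one trial. By Chernoff's inequality, $\sum_{j\in J}v_jv_j^\top\succeq(\rho/2)\mathrm{Id}$ with probability at least $1-N^{-15}$. In that case the submatrix of $L_0$ on $J$ has the same range as $U$. It satisfies (1) with $\beta$ replaced by $2\beta/\rho=p/(C_0\ell)$.

Apply Theorem 1 to this submatrix with no corruption. A trial run on the *uncorrupted* data fails with probability at most $2N^{-15}$ over $(J,\Omega)$. By Markov's inequality, outside a set of masks of probability $2N^{-14}$, its failure probability given $\Omega$ is at most $1/N$.

The set $J$ is independent of $\Omega$ and of the adversary. If $c\le1/(8C_0)$, then $J$ avoids $I$ with probability at least
$$(1-\rho)^s\ge e^{-2\rho s}=N^{-4C_0c}\ge N^{-1/2}.$$
Here the single logarithm in (3) is essential: it makes this probability inverse-polynomial. Each actual trial therefore returns $\operatorname{range}U$ with conditional probability at least $N^{-1/2}-N^{-1}$. All $N$ trials fail with probability at most $e^{1-\sqrt N}$.

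*The true subspace wins every match.* In a match between $U$ and $W'$, regard $I\cup\operatorname{Bad}(W')$ as the corrupted set. It has at most $2s$ columns. After the erasure, every mask satisfies $\|P_j'U\|^2\le2p$. Also $\lambda^2\Delta\le2C_*^2c\le c_*$ for small $c$.

Theorem 1 holds for all corruptions simultaneously, so $U$ wins. Thus $U$ is the unique candidate that wins all its matches. Finally, $P_jU$ is injective by Lemma 5, so step 3 recovers every uncorrupted column. ∎

**Remark.** The model of [2] allows unequal sampling rates $p_j\ge p$. To cover it, draw $h_j\sim\mathrm{Bin}(m,p/4)$ independently, and keep $h_j$ uniformly chosen observed entries of column $j$ (all of them, if there are fewer). On the uncorrupted columns, the result can be coupled to a Bernoulli$(p/4)$ mask, except with probability $2ne^{-pm/12}$.

### Proof of Theorem 4

Here $V_c=V$, and $G=\lambda\mathcal B$ on the columns $I$. So $\|G\|^2\le c^2\sqrt{p/\ell}$. By (10), $\|A\|\le1$ and $\|A^{-1}\|\le\sqrt2$.

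Put $\alpha'=p/(C_0\ell)\ge\alpha$. For small $c$, the second term of (11) has operator norm at most $\sqrt{\alpha'}$. Hence $\|X_*\|\le2$. In the common-basis case, the rows of $X_*$ have norm at most $2\sqrt{\alpha'}$. So $\|X_*V^\top\|_\sharp\le2$ when the norm is defined with $\alpha'$ in place of $\alpha$. In the general case, the additional hypothesis gives the same bound.

The matrix $X_*$ does not depend on the mask outside $I$. Apply Lemma 6 on the uncorrupted columns, with parameters $(\alpha',\beta)$, to $X_*V^\top/2$, and double the result. We obtain a sampled $Y$ that vanishes on $I$ and satisfies
$$\mathcal P_TY=X_*V^\top,\qquad\|Y\|_{2,\infty}\le2C_1\lambda_0<\lambda,\qquad\|P_U^\perp(Y+G)\|\le\tfrac14+\sqrt{\alpha'}+c<1.$$
This gives conditions 1 and 2 of Lemma 9. Lemma 5, applied to the uncorrupted columns, gives condition 3. ∎

## 8. Sharpness

**Sampling rate.** For $m=n$, condition (3) is necessary up to a constant [2, Theorem 2].

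**Number of corrupted columns.** The following is a variant of the lower bounds in [2, 3]. Suppose $k=n/(\mu r)$ and $m/(\mu r)\ge2$ are integers. Let $L_0$ consist of $r$ diagonal all-ones blocks of size $\frac m{\mu r}\times k$, padded with zeros. Obtain $L_0'$ by negating the first row. Both matrices satisfy (1), and their ranges differ.

Zeroing the first row in the $k$ columns of the first block makes the two indistinguishable, even when $p=1$. So Corollary 2(a) is optimal up to a constant.

An adversary who sees $\Omega$ needs to alter only those columns of the block in which the first row is observed. With probability at least $1/2$, there are at most $2pk$ of them. With a budget of $2pn/(\mu r)$ columns, every algorithm therefore fails with probability at least $1/4$ on one of the two matrices. So Corollary 2(b) and Theorem 3 are optimal up to constants.

**The hypothesis on $X_*$ in Theorem 4.** Let $n$ and $b\asymp\log^4n$ be powers of two. Put $m=2n$, $r=n/b$, $p=1/2$, $\lambda=1/\sqrt{\log n}$ and $d=3\log_2n$.

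Let the columns $u_k$ of $U$ be normalized Hadamard vectors on the first $n$ coordinates. In the last $n$ coordinates, choose orthonormal vectors $\phi_1,\dots,\phi_r$ and a $d$-dimensional subspace $\mathcal Z$ orthogonal to them. Let $\bar V$ consist of the normalized indicators of $r$ blocks of $b$ columns, and put $\bar L=U\bar V^\top$.

In each block $k$, corrupt one column $j$ and reveal it fully, with
$$M_j=\bar L_j+G_j,\qquad G_j=b^{-1/2}u_k+(\lambda^2-1/b)^{1/2}\phi_k.$$
Let $L_0$ be $\bar L$ with these columns set to zero. Since $\|G_j\|=\lambda$ and $U^\top G_j=\bar v_j$, the matrix $\bar L$ is an oracle solution, and $\|\mathcal B\|=1$.

For a column in block $k$, choose a basis containing the first $n$ standard vectors. Let it also contain an orthonormal basis of $\mathcal Z\oplus\mathbb R\phi_k$ whose $d+1$ vectors all have inner product $(d+1)^{-1/2}$ with $\phi_k$. Then $L_0$ and $\bar L$ both satisfy all three incoherence conditions with $\mu=4$.

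With probability at least $1-n^{-2}$, every uncorrupted column $j$ misses one of those $d+1$ vectors. That vector is proportional to $\phi_k+z_j$, with $z_j\in\mathcal Z$ and $\|z_j\|^2=d$. Put $z_j=0$ on corrupted columns, and let $H_j=b^{-1/2}(\phi_k+z_j)$ for $j$ in block $k$.

Then $U^\top H=0$, and $P_jH_j=0$ on the uncorrupted columns. The matrix $HP_{\bar V}^\perp$ has rank at most $d$ and Frobenius norm at most $\sqrt{dr}$. So the directional derivative of $f$ at $\bar L$ along $H$ is at most
$$d\sqrt r-r\sqrt{(\lambda^2-1/b)/b},$$
which is negative for large $n$. Thus $\bar L$ is not a global minimizer, and (2) is not exact.
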